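\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\bs}{\backslash}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Pulling back cusp forms along central morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Main theorem}
Throughout, $F$ is a global field of any characteristic, $\A$ is its ad\`ele ring, and
$f:H\to G$ is a morphism of connected reductive $F$-groups which restricts to a central isogeny
$H_{der}\to G_{der}$. Cuspidal representations are irreducible and unitary, and the word
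``contains'' refers to closed invariant subspaces. We give a short proof of the following
theorem of Labesse and Schwermer \cite[Theorem 1.1.1]{LS}.

\begin{theorem}\label{goal}
{\rm (i)} For every cuspidal representation $\pi$ of $G(\A)$ there is a cuspidal
representation $\sigma$ of $H(\A)$ such that $\pi\circ f$ contains $\sigma$.

{\rm (ii)} If $f$ is injective, then for every cuspidal representation $\sigma$ of $H(\A)$
there is a cuspidal representation $\pi$ of $G(\A)$ such that $\pi\circ f$ contains $\sigma$.
\end{theorem}

We also recover their version of (ii) for non-injective $f$ \cite[Theorem 5.2.2]{LS}.

The proof in \cite{LS} goes through the group $H^+$ generated by $G(F)$, $f(H(\A))$ and the
center of $G(\A)$, and has three main ingredients. The first is a Clifford theory, with
Frobenius reciprocity, for unitary representations of locally compact groups. The second is the
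compactness of $H^+\bs G(\A)$, obtained from Galois hypercohomology or, in Lemaire's appendix,
by reduction to tori. The third is the finiteness of the group of self-twists of $\pi$. This
rests on the admissibility of local unitary representations, on unramified principal series and,
in positive characteristic, on local theorems of Silberger \cite{Si} and Henniart \cite{He}
(see \cite[\S3]{HV} for a recent account).

The argument below needs no Clifford theory, no cohomology and no representation theory of local
groups. We show that the pull-back $\varphi\mapsto\varphi\circ f$ extends to a \emph{bounded}
operator on each cuspidal $\pi$; its adjoint then embeds $\sigma$ in $\pi$. The reason is that
$\|\varphi\|^2$ is the average, over a compact abelian group, of the squared norms of the
pull-backs of the translates of $\varphi$. By the Cartan decomposition, the function being
averaged is constant on an open subgroup which does not change as $\varphi$ runs through a dense
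subspace of $\pi$. Assertion (ii) follows from the same averaging formula by duality. Besides
the structure theory of reductive groups we use only the finiteness of volume, the discreteness
of the cuspidal spectrum and the boundedness of cusp forms.

Several ideas are borrowed. Restricting cusp forms as functions goes back at least to Labesse and
Langlands \cite{LL}. For number fields and $G_{der}\subset H\subset G$ it was developed by Hiraga
and Saito \cite[Chapter 4]{HS}, who combine it with local restriction theory and self-twists
and also compare the two Petersson products, and by Chenevier \cite[Appendix A]{Ch}. An
\cite[\S2]{An} carries the results of \cite{HS} over to $SL(n)\subset GL(n)$ in characteristic
prime to $n$. Our compact group is a variant of $H^+\bs G(\A)$. The lifted commutator map and
the lattices built from cocharacters both appear in Lemaire's appendix to \cite{LS}. Finally, the
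commutation behind Lemma \ref{open} is familiar from the comparison of the spherical Hecke
algebras of $SL(n)$ and $GL(n)$; see for instance \cite[\S4.1]{An}.

\subsection{Organization of the paper}
Section \ref{setting} states the classical facts that we quote and fixes two probability spaces
$[H]$ and $[G]$. Section \ref{compact} introduces the compact group and proves the two
properties of it that we need. In Section \ref{cuspidal} we bound the pull-back and deduce
Theorems \ref{down} and \ref{up}, which together give Theorem \ref{goal}.

\section{The groups and their automorphic quotients}\label{setting}

\subsection{Structure theory}
Let $Z_G$ and $Z_H$ be the maximal central tori of $G$ and $H$. Then $f(Z_H)\subset Z_G$, the
morphism $Z_G\times H\to G$ is surjective, $\Ker f$ is central, and $f$ identifies the adjoint
groups. This has two standard consequences (\cite[\S2]{BT}, \cite[\S22]{Bo2}).

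\begin{itemize}
\item[(A)] Conjugation and commutators in $H$ factor through the adjoint group. Hence $G$ acts on
$H$ over $F$, fixing $Z_H$ pointwise, with $f({}^gh)=gf(h)g^{-1}$, and the commutator map of $G$
lifts to an $F$-morphism $G\times G\to H$. In particular $f(H(\A))$ contains every commutator of
$G(\A)$.
\item[(B)] Over any extension of $F$, the map $P\mapsto f^{-1}(P)$ is a bijection from the proper
parabolic subgroups of $G$ to those of $H$, and $f$ induces isomorphisms between their unipotent
radicals.
\end{itemize}

Let $v$ be a finite place, $S$ a maximal $F_v$-split torus of $G$, and $M$ its centralizer. Let
$U$ and $\overline U$ be the unipotent radicals of two opposite parabolic $F_v$-subgroups with
Levi factor $M$. The product map $\overline U\times M\times U\to G$ is an open immersion. We use
the Cartan decomposition in the following form.

\begin{itemize}
\item[(C)] There is a compact set $C=C^{-1}$ with $G(F_v)=C\,S(F_v)\,C$. For almost all $v$ and a
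suitable $S$, one may take $C=G(\mathcal O_v)$, and this group is generated by its intersections
with $M(F_v)$, $U(F_v)$ and $\overline U(F_v)$.
\end{itemize}
See \cite[3.3.3 and 3.9.1]{Ti} and, for the generation statement,
\cite[XXVI, 5.1 and 5.2]{SGA}. The second sentence applies when $G$ is reductive over
$\mathcal O_v$ and $M$ is a maximal torus of a Borel subgroup over $\mathcal O_v$.

\subsection{Two lattices}
Put $X_G=\Hom_F(\mathbb G_m,Z_G)$. The space $X_G\otimes\mathbb R$ is dual to
$\Hom_F(G,\mathbb G_m)\otimes\mathbb R$, and we have the usual homomorphism
$$\log_G:G(\A)\to X_G\otimes\mathbb R,\qquad \langle\chi,\log_Gg\rangle=\log|\chi(g)|.$$
It is trivial on $G(F)$. With the same notation for $H$ we have
$\log_G\circ f=f_*\circ\log_H$, where $f_*:X_H\to X_G$ is induced by $f$.

Fix an id\`ele $a$ with $|a|\ne1$, and a subgroup $Y\subset X_G$ such that the sum $f_*X_H+Y$ is
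direct and of finite index in $X_G$. Define
\begin{align*}
\Lambda_H&=\{\lambda(a):\lambda\in X_H\}, & \Gamma_H&=\Lambda_HH(F), & [H]&=\Gamma_H\bs H(\A),\\
\Lambda_G&=\{\lambda(a):\lambda\in f_*X_H\oplus Y\}, & \Gamma_G&=\Lambda_GG(F), &
[G]&=\Gamma_G\bs G(\A).
\end{align*}
Since $\log_G\lambda(a)=(\log|a|)\lambda$, the central subgroup $\Lambda_G$ is mapped
isomorphically onto a lattice of $X_G\otimes\mathbb R$. Hence $\Gamma_G$ is discrete, and every
unitary character of $\Lambda_G$ extends, through $\log_G$, to a unitary character of $G(\A)$
trivial on $G(F)$.

The quotient $G(F)\bs\Ker(\log_G)$ has finite volume (\cite{Bo1}, \cite{Ha}, \cite[\S1.3]{Co});
for a torus it is therefore compact. It follows that $Z_G(\A)/\Lambda_GZ_G(F)$ is compact and
that $[G]$ has a unique invariant probability measure, which we use from now on. The same holds
for $H$.

As $f(\Gamma_H)\subset\Gamma_G$, we get a continuous map $\bar f:[H]\to[G]$. Its fibres are
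described by the identity
\begin{equation}\label{fibre}
f^{-1}(\Gamma_G)=\Lambda_H\Delta,\qquad\text{where}\quad\Delta=\{h\in H(\A):f(h)\in G(F)\}.
\end{equation}
Indeed, let $f(h)\in\Gamma_G$. After multiplying $h$ by an element of $\Lambda_H$ we have
$f(h)\in y(a)G(F)$ with $y\in Y$. Applying $\log_G$ gives $y\in f_*(X_H\otimes\mathbb R)$,
so $y=0$.

\subsection{Cusp forms}
A function $\varphi$ on $G(F)\bs G(\A)$ is cuspidal if its constant term
$\int_{U(F)\bs U(\A)}\varphi(ug)\,du$ vanishes for almost all $g$, whenever $U$ is the unipotent
radical of a proper parabolic $F$-subgroup. For continuous $\varphi$ it then vanishes for all
$g$. A cuspidal representation is a closed irreducible subspace of one of the spaces
$L^2_\cusp(G(F)\bs G(\A),\omega)$, with $\omega$ a unitary central character.

Those on which $\Lambda_G$ acts trivially are the closed irreducible subspaces of
$L^2_\cusp([G])$, because $\Lambda_GZ_G(F)$ is cocompact in $Z_G(\A)$, which is itself cocompact
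in the center. We quote the following (\cite[\S\S4--5]{BJ}, \cite[I.2]{MW}), for both $G$ and $H$.

\begin{itemize}
\item[(D)] The space $L^2_\cusp([G])$ is a Hilbert sum of closed irreducible subspaces. Every
closed irreducible subspace contains a non-zero bounded continuous function which is right
invariant under a compact open subgroup $K=\prod_{v\nmid\infty}K_v$ of the group of finite
ad\`elic points.
\end{itemize}

We write $C_b$ for bounded continuous functions and $\rho$ for right translation. The pull-back
$$f^*:C_b([G])\to C_b([H]),\qquad f^*\phi=\phi\circ\bar f,$$
is $H(\A)$-equivariant, and by (B) it sends cuspidal functions to cuspidal functions. Norms and
scalar products without a subscript are those of $L^2$.

\section{A compact abelian group}\label{compact}

Let $N$ be the closure of $\Gamma_Gf(H(\A))$ in $G(\A)$. By (A) it is a normal subgroup and
$$Q=G(\A)/N$$
is a locally compact abelian group. Let $q:G(\A)\to Q$ be the projection. The measure of $[G]$
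pushes forward to a Haar measure of mass one on $Q$. Therefore $Q$ is compact.

\subsection{An averaging formula}
For $\phi\in C_b([G])$ and $x\in G(\A)$ put
$$E\phi(x)=\int_{[H]}\phi(f(h)x)\,dh.$$
The operator $E$ commutes with right translations, and $E(|\phi|^2)(x)=\|f^*\rho(x)\phi\|^2$.

\begin{lemma}\label{average}
The function $E\phi$ descends to a continuous function on $Q$, and
$$\int_QE\phi=\int_{[G]}\phi.$$
\end{lemma}

\begin{proof}
The function $E\phi$ is continuous by dominated convergence, and it is clearly left invariant
under $f(H(\A))$ and $\Lambda_G$. For $\gamma\in G(F)$ we have
$\phi(f(h)\gamma^{-1}x)=\phi(f({}^\gamma h)x)$. The automorphism $h\mapsto{}^\gamma h$ preserves
$\Gamma_H$, hence also the invariant probability measure of $[H]$. So $E\phi$ is left invariant
under $G(F)$, and thus under $N$.

The linear form $\phi\mapsto\int_QE\phi$ is positive and $G(\A)$-invariant. By uniqueness of the
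invariant measure it equals $c\int_{[G]}\phi$ on $C_c([G])$, for some constant $c$. Dominated
convergence extends this to $C_b([G])$, and $\phi=1$ gives $c=1$.
\end{proof}

\subsection{An open subgroup}

\begin{lemma}\label{open}
Let $K=\prod_{v\nmid\infty}K_v$ be a compact open subgroup of the finite ad\`elic points of $G$.
There is an open subgroup $Q_K$ of $Q$ such that
$$Q_K\subset q\big(Z_G(\A)\,(gKg^{-1}\cap g'Kg'^{-1})\big)\qquad\text{for all }g,g'\in G(\A).$$
\end{lemma}

\begin{proof}
Since $Q$ is abelian, conjugation does not change images under $q$, so we may take $g'=1$.

Let $v$ be a finite place and keep the notation of (C). The group
$$L=\{m\in M(F_v): cmc^{-1}\in K_v\text{ for all }c\in C\}$$
is open in $M(F_v)$, because $C$ meets only finitely many cosets $K_vc$. Write $g_v=csc'$ with
$c,c'\in C$ and $s\in S(F_v)$. Any $m\in L$ commutes with $s$, so
$$cmc^{-1}=g_v\,(c'^{-1}mc')\,g_v^{-1}\in K_v\cap g_vK_vg_v^{-1}.$$
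Hence $q(L)\subset q(K\cap gKg^{-1})$ for every $g$. Put
$$\Omega_v=\{k\in K_v:q(k)\in q(L)\}.$$
By (B), $q$ is trivial on $U(F_v)$ and $\overline U(F_v)$. So the group $\Omega_v$ contains the
neighborhood $K_v\cap\overline U(F_v)\,L\,U(F_v)$ of $1$, and it is open. For almost all $v$ we
take $C=K_v=G(\mathcal O_v)$; then $L=K_v\cap M(F_v)$, and $\Omega_v=K_v$ by (C). The group
$q(K\cap gKg^{-1})$ is compact and contains each $q(\Omega_v)$, so it contains
$q(\prod_{v\nmid\infty}\Omega_v)$.

At an archimedean place put $\Omega_v=Z_G(F_v)f(H(F_v))$. This group is open, since
$Z_G\times H\to G$ is a submersion in characteristic zero, and $q(\Omega_v)\subset q(Z_G(\A))$.

Thus $\Omega=\prod_v\Omega_v$ is an open subgroup of $G(\A)$ which does not depend on $g$, and
we may take $Q_K=q(\Omega)$.
\end{proof}

\section{Application to cuspidal representations}\label{cuspidal}

\subsection{The key estimate}
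For each closed irreducible subspace $\pi\subset L^2_\cusp([G])$ choose a function
$\varphi\in\pi$ and a group $K$ as in (D). Let $D_\pi$ be the linear span of the translates
$\rho(g)\varphi$ with $g\in G(\A)$. It lies in $C_b([G])$ and is dense in $\pi$. The index
$[Q:Q_K]$ is finite because $Q$ is compact.

\begin{proposition}\label{bound}
For all $w\in D_\pi$ we have $\|f^*w\|^2\le[Q:Q_K]\,\|w\|^2$.
\end{proposition}

\begin{proof}
The function $|w|^2$ is a linear combination of products
$\rho(g)\varphi\cdot\overline{\rho(g')\varphi}$. Such a product is right invariant under
$gKg^{-1}\cap g'Kg'^{-1}$, and also under $Z_G(\A)$ because the central character of $\pi$ is
unitary. By Lemma \ref{open} its image under $E$ is $Q_K$-invariant. So the non-negative function
$E(|w|^2)$ takes the constant value $\|f^*w\|^2$ on $Q_K$, and Lemma \ref{average} gives
\[\|w\|^2=\int_QE(|w|^2)\ge\vol(Q_K)\,\|f^*w\|^2.\qedhere\]
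\end{proof}

\begin{corollary}\label{embed}
Let $\sigma$ be a closed irreducible subspace of $L^2_\cusp([H])$ which is not orthogonal to
$f^*D_\pi$. Then $\pi\circ f$ contains $\sigma$.
\end{corollary}

\begin{proof}
By Proposition \ref{bound}, $f^*$ followed by the orthogonal projection onto $\sigma$ extends to
a non-zero bounded intertwining operator $T:\pi\circ f\to\sigma$. By Schur's lemma $TT^*$ is a
positive scalar. So a multiple of $T^*$ embeds $\sigma$ isometrically in $\pi\circ f$.
\end{proof}

\subsection{Two orthogonality lemmas}
These are needed only for assertion (ii).

\begin{lemma}\label{dense}
Let $D\subset C_b([G])$ be a $G(\A)$-stable subspace which is dense in $L^2([G])$. If
$\psi\in L^2([H])$ is orthogonal to $f^*D$, then it is orthogonal to $f^*C_b([G])$.
\end{lemma}

\begin{proof}
Suppose that $\|\psi\|=1$ and $\langle f^*\phi,\psi\rangle\ne0$ for some $\phi\in C_b([G])$. By
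continuity there are $\varepsilon>0$ and an open neighborhood $W$ of $1$ in $G(\A)$ such that
$|\langle f^*\rho(x)\phi,\psi\rangle|\ge\varepsilon$ for $x\in W$. For $w\in D$ and $x\in W$ we
then have
$$E(|\phi-w|^2)(x)=\|f^*\rho(x)(\phi-w)\|^2\ge|\langle f^*\rho(x)(\phi-w),\psi\rangle|^2
\ge\varepsilon^2.$$
Lemma \ref{average} gives $\|\phi-w\|^2\ge\varepsilon^2\vol(q(W))>0$ for all $w\in D$, which
contradicts the density of $D$.
\end{proof}

Let $U$ be the unipotent radical of a proper parabolic $F$-subgroup of $G$ and let
$\eta\in C_c(U(\A)\bs G(\A))$. As $U(F)\bs U(\A)$ is compact, the pseudo-Eisenstein series
$$\theta_\eta(g)=\sum_{\delta\in U(F)\bs\Gamma_G}\eta(\delta g)$$
belongs to $C_c([G])$. Unfolding turns the scalar product of a function with $\theta_\eta$ into
the pairing of its constant term with $\eta$. Hence the orthogonal complement of all the
$\theta_\eta$, for all $U$, is $L^2_\cusp([G])$.

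\begin{lemma}\label{eis}
If $\psi\in C_b([H])$ is cuspidal, then $\langle f^*\theta_\eta,\psi\rangle=0$.
\end{lemma}

\begin{proof}
Since $\theta_{|\eta|}$ and $\psi$ are bounded, everything below converges absolutely. Split
$U(F)\bs\Gamma_G$ into orbits under $\Gamma_H$, acting on the right through $f$. For
$\delta\in\Gamma_G$, (B) shows that $\delta^{-1}U\delta$ is the isomorphic image of the unipotent
radical $U'$ of a proper parabolic $F$-subgroup of $H$. The stabilizer of $U(F)\delta$ is
therefore $\Gamma_0U'(F)$, where $\Gamma_0=\Gamma_H\cap\Ker f$ is central. The orbit of $\delta$
contributes
$$\int_{\Gamma_0U'(F)\bs H(\A)}\eta(\delta f(h))\,\overline{\psi(h)}\,dh$$
to the scalar product. The first factor is left invariant under $U'(\A)$, so integrating first
over $U'(F)\bs U'(\A)$ gives zero.
\end{proof}

\subsection{Main results}
Let $\chi$ be a unitary character of $G(\A)$ trivial on $G(F)$. Twisting $\pi$ by $\chi$ and
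$\sigma$ by $\chi\circ f$ preserves cuspidality and containment. It also preserves left
invariance under $\Delta$ of the functions in $\sigma$.

\begin{theorem}\label{down}
If $\pi$ is a cuspidal representation of $G(\A)$, then $\pi\circ f$ contains a cuspidal
representation of $H(\A)$.
\end{theorem}

\begin{proof}
After a twist, $\Lambda_G$ acts trivially and $\pi\subset L^2_\cusp([G])$. Some translate of
$\varphi$ does not vanish at $1$, so $f^*D_\pi$ is a non-zero subspace of $L^2_\cusp([H])$. By
(D) some closed irreducible subspace $\sigma$ is not orthogonal to it, and Corollary \ref{embed}
applies.
\end{proof}

\begin{theorem}\label{up}
Let $\sigma$ be a cuspidal representation of $H(\A)$ whose functions are left invariant under
$\Delta$; this is automatic when $f$ is injective. Then $\sigma$ is contained in $\pi\circ f$
for some cuspidal representation $\pi$ of $G(\A)$.
\end{theorem}

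\begin{proof}
When $f$ is injective, $\Delta=G(F)\cap H(\A)=H(F)$, so the hypothesis holds.\footnote{%
The equality $\Delta=H(F)$ remains true if $f$ has an infinitesimal kernel. The reduced fibre of
$f$ over a rational point is then empty or the spectrum of a purely inseparable extension of $F$,
and such an extension embeds in a completion $F_v$ only if it is trivial.}

The central character of $\sigma$ is trivial on $\Lambda_H\cap\Ker f\subset\Delta$. So its
restriction to $\Lambda_H$ comes from a character of $f(\Lambda_H)$, which extends to
$\Lambda_G$. After a twist we may therefore assume that $\sigma\subset L^2_\cusp([H])$. Take a
non-zero $\psi\in\sigma\cap C_b([H])$.

We first check that $\psi$ is not orthogonal to $f^*C_b([G])$. By \eqref{fibre}, $\psi$ is
constant on the fibres of $\bar f$. Its restriction to a compact set $B\subset[H]$ thus comes
from a continuous function on the compact set $\bar f(B)$. Tietze's theorem extends this function
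to some $\phi\in C_b([G])$ with $\|\phi\|_\infty\le\|\psi\|_\infty$. Then
$$\|f^*\phi-\psi\|^2\le4\|\psi\|_\infty^2\,\vol([H]\smallsetminus B),$$
so $\langle f^*\phi,\psi\rangle\ne0$ once $B$ is large enough.

Now let $D$ be the span of all the spaces $D_\pi$ and all the series $\theta_\eta$. It is
$G(\A)$-stable and, by (D), dense in $L^2([G])$. By Lemma \ref{dense}, $\psi$ is not orthogonal
to $f^*D$. By Lemma \ref{eis} it is orthogonal to every $f^*\theta_\eta$. Hence it is not
orthogonal to some $f^*D_\pi$, and Corollary \ref{embed} applies.
\end{proof}

\subsection{Concluding remarks}
The proof of Theorem \ref{up} never prescribes the character by which the whole center of
$G(\A)$ acts; only the lattice $\Lambda_G$ is divided out. This is why the Grunwald--Wang
obstruction discussed in the introduction of \cite{LS} does not arise.

It also follows that $\pi\circ f$ is a Hilbert sum of $G(\A)$-conjugates of a cuspidal
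representation. Indeed $f(H(\A))$ is normal in $G(\A)$, so the $G(\A)$-translates of the
subspace found in Theorem \ref{down} are stable and irreducible under $H(\A)$, and their span is
dense in $\pi$.

\end{document}
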